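\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sEnd}{\mathop{{\mathcal E}nd}\nolimits}
\newcommand{\sHom}{\mathop{{\mathcal H}om}\nolimits}
\newcommand{\tp}[1]{{}^t\!#1}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\BBB}{{\mathcal B}}
\newcommand{\EEE}{{\mathcal E}}
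\newcommand{\FFF}{{\mathcal F}}
\newcommand{\GGG}{{\mathcal G}}
\newcommand{\HHH}{{\mathcal H}}
\newcommand{\PPP}{{\mathcal P}}
\newcommand{\QQQ}{{\mathcal Q}}
\newcommand{\TTT}{{\mathcal T}}
\newcommand{\XXX}{{\mathcal X}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\lra}{\longrightarrow}

\title[Quartic 3-fold: injectivity of the Abel--Jacobi map]
{Quartic 3-fold: the Abel--Jacobi map separates Pfaffian representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a generic quartic 3-fold and $M_X$ the 7-dimensional moduli
space of the rank 2 vector bundles defined by its linear Pfaffian
representations. Iliev and Markushevich showed that the Abel--Jacobi map
from $M_X$ to the intermediate Jacobian is quasi-finite and unramified.
We prove that it is injective on the whole of $M_X$. Thus every Pfaffian
representation of $X$ is determined by the second Chern class of its
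bundle in the Chow group. The proof combines Mumford's theorem on a K3
section, Kn\"orrer periodicity and a degree computation over a complete
curve of Pfaffian quartics.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is concerned with the extent to which a vector bundle on a
Fano threefold is determined by its Abel--Jacobi invariant. The model is
the cubic threefold. There the Abel--Jacobi map of the Pfaffian bundles
was shown to be quasi-finite in \cite{MT} and of degree 1 in \cite{IM1},
and it identifies their moduli space with an open subset of the
intermediate Jacobian; see \cite{B2}.

The quartic case was taken up by Iliev and Markushevich \cite{IM2}, on the
basis of Beauville's work \cite{B1}. For a generic quartic $X\subset\PP^4$,
the ways of writing its equation as the Pfaffian of a skew-symmetric
$8\times8$ matrix of linear forms are parametrized by a smooth
7-dimensional moduli space $M_X$ of stable bundles, now usually called
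rank 2 Ulrich bundles. The main theorem of \cite{IM2} says that the map
$$\psi:M_X\lra J^2(X)$$
defined by the second Chern class is quasi-finite and unramified. Its
degree is left open there. Later, Brambilla and Faenzi \cite{BF} proved the
existence of these bundles on all the ordinary smooth quartics. Biswas,
Biswas and Ravindra \cite{BBR} obtained the analogous quasi-finiteness
theorem for the ACM bundles with $(c_1,c_2)=(2,8)$. On a very general
quintic, the cycles defined by Pfaffian bundles have infinite order in the
Griffiths group, by Lopez, Ravindra and Raychaudhury \cite{LRR}.

We prove the following statement (Theorem \ref{main}): {\em for all $X$ in
a non-empty Zariski open set of complex quartic threefolds, the map $\psi$
is injective.} So $\psi$ is an injective immersion, and every non-empty
fiber of the Abel--Jacobi map of the half-canonical curves studied in
\cite{IM2} is a single $\PP^7$. No genericity is imposed on the bundles.
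This is the source of the difficulty: over a generic $X$, the points where
injectivity fails could a priori form a finite set, which no computation
at a generic matrix would detect. We do not decide whether injectivity
holds for every smooth quartic. Nor do we prove that $\psi(M_X)$ is locally
closed, since we do not control the limits of Pfaffian bundles on~$X$.

The proof goes by contradiction. Suppose that a generic $X$ carries two
non-isomorphic Pfaffian bundles $E,E'$ with the same invariant. We deform
$(X,E,E')$ while keeping fixed a hyperplane section $S$ and the
restrictions of both bundles to it. Mumford's theorem on $0$-cycles shows
that these deformations form a complete family of dimension at least 16.
In this family we find a complete curve along which the quartics degenerate
mildly. On the resulting 4-fold, the equality of the Chow classes forces
the two sheaves to be locally isomorphic, even at the singular points.
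Comparing the degrees of two direct images then gives $E\simeq E'$.

The use of the symplectic geometry of a fixed K3 section goes back to
Tyurin and Beauville \cite{B2}, \cite{B3}; the corresponding families of
intermediate Jacobians are studied in \cite{IMan}, \cite{Ma}. Mumford's
theorem is applied to moduli of sheaves as in O'Grady \cite{OG} and Voisin
\cite{V}. For earlier computations of the cohomology of $\sEnd E$, see
\cite{B1}, \cite{KRR}. The complex by which we compute it is modelled on
that of J\'ozefiak and Pragacz \cite{JP}.

Section 1 contains the notation and the cohomological estimates. Section 2
deals with Pfaffian representations of quartic surfaces of Picard number 1.
In Section 3, we prove the injectivity statement for complete curves of
mildly degenerating quartics. In Section 4, we construct such a curve and
deduce the theorem.

\section{Generalities on Pfaffian bundles}

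We work over $\CC$. Let $U=\CC^8$, and let $W=\wedge^2U^\vee$ be the space
of skew-symmetric $8\times8$ matrices. The group $G=SL(U)$ acts on $W$ by
$P\mapsto\tp{g}Pg$, and its Lie algebra $\fg$ acts by
$A\cdot P=\tp{A}P+PA$. Put $\PPP_n=\Hom(\CC^{n+1},W)$ and
$\QQQ_n=H^0(\OOO_{\PP^n}(4))$. We have
$$\dim G=63,\quad \dim\PPP_3=112,\quad\dim\QQQ_3=35,\quad\dim\QQQ_4=70.$$

A matrix $M\in\PPP_n$ with $\Pf M\neq0$ defines a sheaf $E_M$ on the quartic
$\{\Pf M=0\}$ by the exact triple
\begin{equation}\label{res}
0\lra U\otimes\OOO_{\PP^n}(-1)\stackrel{M}{\lra}U^\vee\otimes\OOO_{\PP^n}
\lra E_M\lra0 .
\end{equation}
On the smooth locus of the quartic, $M$ has rank 6, $E_M$ is a rank 2 bundle
with determinant $\OOO(3)$, and $E_M^\vee\simeq E_M(-3)$ is the subbundle
$\ker M$ of $U\otimes\OOO$.

Assume that the quartic is smooth and that its Picard group is generated by
$\OOO(1)$. Then $E_M$ is slope stable, because $h^0(E_M(-1))=0$, and hence
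simple. Morphisms lift uniquely to the resolutions (\ref{res}), which gives
the following standard facts (cf. \cite{B1}).
\begin{enumerate}
\item[(a)] A constant matrix $A$ such that $MA=\tp{A}M$ is scalar.
\item[(b)] The stabilizer of $M$ in $G$ is $\{\pm1\}$.
\item[(c)] If $\Pf M'=\Pf M$ and $E_{M'}\simeq E_M$, then $M'$ is in the
$G$-orbit of $M$.
\end{enumerate}

Denote by $M^*$ the skew-symmetric matrix of signed $6\times6$ Pfaffians of
$M$, so that $M^*M=(\Pf M)\,\mathrm{id}$.

\begin{lemma}\label{complex}
Let $\OOO(1)$ be a line bundle on a smooth variety, and let $M$ be a
skew-symmetric $8\times8$ matrix of its sections, with cokernel $E_M$.
Assume that $\Pf M\neq0$ and that the locus $\rk M\leq4$ has codimension at
least $3$. Then the maps $1\mapsto M^*$, $Y\mapsto YM$,
$A\mapsto MA-\tp{A}M$ define a resolution
\begin{multline}\label{S2}
0\to\OOO(-5)\to\wedge^2U\otimes\OOO(-2)\to
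(\mathfrak{gl}(U)/\CC)\otimes\OOO(-1)\\
\to S^2U^\vee\otimes\OOO\to S^2E_M\to0 .
\end{multline}
\end{lemma}

\begin{proof}
This is a complex, and its right end is the usual presentation of a
symmetric square. By the acyclicity lemma, it suffices to check exactness
near a point where $\rk M\geq6$. In a suitable local frame, $M$ is the
direct sum of an invertible $6\times6$ block and of
$\left(\begin{smallmatrix}0&f\\-f&0\end{smallmatrix}\right)$, where $f=\Pf M$.
If $MA=\tp{A}M$, then $Y=AM^{-1}$ is skew-symmetric and its first six columns
are regular. So its only possible pole is in the last $2\times2$ block, where
$fY$ is regular. This pole is removed by subtracting a scalar function from
$A$. Next, if $Y$ is regular and $YM=\lambda\,\mathrm{id}$, then $f$ divides
$\lambda$, so $Y$ is a multiple of $M^*$.
\end{proof}

\begin{corollary}\label{End}
Let $M\in\PPP_4$ define a smooth quartic $X$, and let $E=E_M$.

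(i) For $j=0,1,2$, all the sections of $\sEnd E(j)$ are scalar. For
$j=0,1,2,3$, we have $h^0(\sEnd E(j))=1,5,15,71$. For $j=2,3$, we have
$\chi(\sEnd E(j))=10,70$. For $j\geq4$, we have
$\chi(\sEnd E(j))=h^0(\sEnd E(j))$.

(ii) If $h^1(\sEnd E)=7$, then $h^0(S,\sEnd_0E|_S(1))\leq2$ for a generic
hyperplane section $S$ of $X$.
\end{corollary}

\begin{proof}
We have $\sEnd E=\OOO_X\oplus S^2E(-3)$. Line bundles on $\PP^4$ have no
intermediate cohomology, so all the twists of (\ref{S2}) are exact on global
sections. This gives (i).

Let $I$ be the space of cubic forms spanned by the entries of $M^*$. By
(\ref{S2}) and Serre duality, $H^1(S^2E(-3))$ is dual to
$H^0(\OOO_{\PP^4}(3))/I$, and $H^0(S^2E|_S(-2))$ is dual to
$H^0(\OOO_{\PP^3}(3))/I|_{\PP^3}$. By Green's hyperplane restriction theorem
\cite{G}, a space of cubics of codimension $7=\binom43+\binom32$ restricts on
a generic hyperplane to a space of codimension at most
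$\binom33+\binom22=2$.
\end{proof}

On a generic $X$, the hypothesis of (ii) holds for every $E\in M_X$, by
Theorem 2.3 of \cite{IM2}.

\begin{lemma}\label{compare}
Let $E,E'$ be non-isomorphic Pfaffian bundles on a smooth quartic threefold.
Then
$$h^0(E^\vee\otimes E'(j))\leq h^0(\sEnd E(j))$$
for all $j$, and the inequality is strict for $0\leq j\leq3$.
\end{lemma}

\begin{proof}
The bundle $H=E^\vee\otimes E'$ is self-dual, and $h^0(H(j))=0$ for $j\leq0$
by stability.

We claim that $h^0(H(1))\leq1$. A non-zero map $s:E\to E'(1)$ has
$\det s\neq0$. Otherwise it would factor through some $\OOO(a)$, which would
require both $a\geq3$ and $a\leq1$. Let $s^\#:E'\to E(1)$ be its adjugate.
For any other section $s_1$ of $H(1)$, the composition $s^\#s_1$ is scalar by
Corollary \ref{End}, so $s_1$ is proportional to $s$ at the generic point.
Hence all the sections of $H(1)$ lie in one saturated subsheaf $\OOO(a)$.
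Since $h^0(H)=0$, we have $a\leq0$, which proves the claim.

Tensoring (\ref{res}) by $E'(j-3)$ gives an exact sequence
$$0\lra H(j-4)\lra E'(j-4)^8\lra E'(j-3)^8\lra H(j)\lra0 .$$
As $E'$ has no intermediate cohomology, we get
$h^1(H(j))\leq h^3(H(j-4))=h^0(H(3-j))$. For $j\geq0$ we also have
$h^3(H(j))=0$, and Riemann--Roch gives $\chi(H(j))=\chi(\sEnd E(j))$. Therefore
$$h^0(H(j))\leq\chi(\sEnd E(j))+h^0(H(3-j)).$$
The right hand side is at most $11$ for $j=2$, equals $70$ for $j=3$, and
equals $h^0(\sEnd E(j))$ for $j\geq4$.
\end{proof}

\section{Pfaffian quartic surfaces}

Put $V=\CC^4$. We call a matrix $N\in\PPP_3=\Hom(V,W)$ {\em NL-general} if
$f=\Pf N$ defines a smooth surface $S$ with $\Pic S=\ZZ\,\OOO_S(1)$. This
depends only on $f$, and it holds for very general $f$ by the
Noether--Lefschetz theorem. In this section, $N$ is any NL-general matrix.

The symbol $U_k$ stands for a $k$-dimensional subspace of $U$. We write
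$N(U',U'')=0$ if $U'$ and $U''$ are orthogonal for all the forms $N(v)$,
$v\in V$.

\begin{lemma}\label{blocks}
For $k=1,2,3$, there is no flag $U_k\subset U_{7-k}$ such that
$N(U_k,U_{7-k})=0$. In particular, there is no $U_4$ with $N(U_4,U_4)=0$.
\end{lemma}

\begin{proof}
Given such a flag, consider the $k\times(k+1)$ block of $N$ which pairs $U_k$
with $U/U_{7-k}$. Expanding the Pfaffian along the first $k$ rows, we see that
$f$ lies in the ideal of the maximal minors of this block. These minors have
degree less than 4, so the scheme they define is a proper subscheme of $S$.
It is therefore a Cohen--Macaulay curve on $S$ of degree
$\binom{k+1}2=1,3$ or $6$. But the degree of every curve on $S$ is divisible
by~4.
\end{proof}

\begin{lemma}\label{line}
Let $T\subset\PPP_3$ be a vector subspace which contains $\fg\cdot N$ and is
mapped onto $\QQQ_3$ by $d_N\Pf$. Then for every line $\ell\subset\PP^3$, the
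restriction map $T\to\PPP_1$ is surjective.
\end{lemma}

\begin{proof}
The scheme $\ell\cap S$ has length 4. Let $A\in\fg$ satisfy
$A\cdot N|_\ell=0$. Over $\ell\cap S$, it preserves the rank 2 bundle $\ker N$
and acts on the quotient as an element of the symplectic Lie algebra. So it
induces a traceless endomorphism of $\ker N|_{\ell\cap S}$. This endomorphism
determines $A$, because $U^\vee=H^0(E_N|_{\ell\cap S})$. Hence
$\dim\fg\cdot N|_\ell\geq63-12=51$. The image of $T$ contains this space, on
which $d\Pf$ vanishes, and it maps onto the 5-dimensional space $\QQQ_1$. So
its dimension is at least $56=\dim\PPP_1$.
\end{proof}

\begin{lemma}\label{plane}
Let $N_0$ be the restriction of $N$ to a plane, and let $A\in\fg$ be a
non-zero matrix with $A\cdot N_0=0$. Then one of the following holds:

(i) $A^2=\lambda^2\neq0$, and both eigenspaces of $A$ are $4$-dimensional and
isotropic for $N_0$;

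(ii) $A^2=0$, and $\ker A=\im A$ is $4$-dimensional and isotropic for $N_0$.
\end{lemma}

\begin{proof}
The plane section $C$ of $S$ is an integral curve. The matrix $A$ induces an
endomorphism of the rank 2 bundle $\ker N_0$ on $C$, whose characteristic
polynomial is constant. The fibers of this bundle span $U$, so $A$ satisfies
a quadratic equation. The spectrum of $A$ is symmetric about 0, because $A$
belongs to a symplectic Lie algebra. Hence $A^2$ is scalar, and we are in
case (i) if $A^2\neq0$.

If $A^2=0$, then $N_0(\im A,\ker A)=0$. So the determinant of the square
block pairing $\im A$ with $U/\ker A$ divides the irreducible form $\Pf N_0$.
Thus $\rk A=4$.
\end{proof}

The next lemma concerns the Pfaffian representations of the cone over~$S$.

\begin{lemma}\label{cone}
Let $Q\in W$ be a non-zero matrix such that $\Pf(N+tQ)=f$ for all $t$. Then
$lQ\notin\fg\cdot N$ for every non-zero $l\in V^\vee$.
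\end{lemma}

\begin{proof}
Suppose that $lQ=A\cdot N$, and apply Lemma \ref{plane} to the plane $l=0$.
In case (i), the forms $lQ$ and $2\lambda N$ agree on the $\lambda$-eigenspace
of $A$. So this eigenspace is isotropic for $N-lQ/2\lambda$. The latter matrix
has Pfaffian $f$, and this contradicts Lemma \ref{blocks}.

In case (ii), put $Q_1=\frac12A\cdot Q$. Then $\tp{A}NA=lQ_1$ and
$\tp{A}QA=0$, whence
$$\tp{(1+sA)}\,(N-slQ)\,(1+sA)=N-s^2lQ_1\qquad(s\in\CC).$$
It follows that $\Pf(N+tQ_1)=f$ for all $t$. Let $U_4=\ker A=\im A$. Then
$U_4\subset\ker Q_1$ and $N|_{U_4}=la$, where $a$ is a constant form of the
same rank as $Q_1$. By Lemma \ref{blocks}, $a\neq0$. If $\rk a=4$, then the
coefficient of $t^2$ in $\Pf(N+tQ_1)$ is a non-zero multiple of $l^2$, which
is impossible.

So $\rk a=2$, and we have a flag
$U_2=\ker a\subset U_4\subset U_6=\ker Q_1$ with $N(U_2,U_4)=0$. The vanishing
of the coefficient of $t$ means that $\Pf(N|_{U_6})=0$. Up to a non-zero
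constant, this Pfaffian is the product of $l$ and of the determinant of the
block pairing $U_2$ with $U_6/U_4$. A linear space of singular $2\times2$
matrices has a common left or right kernel. Hence there is a flag with
$N(U_1,U_6)=0$ or $N(U_2,U_5)=0$, again contradicting Lemma~\ref{blocks}.
\end{proof}

For $P\in W$, let $q_P\in S^2V^\vee$ be the coefficient of $t^2$ in
$\Pf(N+tP)$. Define the closed cone
$$\Sigma(N)=\{P\in W\mid\rk P\leq4,\ \rk q_P\leq1\}.$$
It contains all the matrices of rank at most 2. It describes the
singularities of Pfaffian threefolds through $S$ that we will have to avoid.

\begin{lemma}\label{bad}
For every hyperplane $H\subset W$, we have $\dim\PP(\Sigma(N)\cap H)\leq14$.
\end{lemma}

\begin{proof}
For $[u]\in\PP(U)$, put $u^\perp=\{u'\mid N(u,u')=0\}$. By Lemma \ref{blocks},
this space has dimension 4 or 5. The dimension is 5 exactly on the image
$\Gamma\subset\PP(U)$ of $\PP(\ker N)$, and $\dim\Gamma\leq3$. We will cover
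$\PP(\Sigma(N))$ by the images of finitely many irreducible varieties of
dimension at most 15, in such a way that the image of each 15-dimensional one
contains all the spaces
\begin{equation}\label{spaces}
\PP\big(\wedge^2(U/u^\perp)^\vee\big),\qquad[u]\notin\Gamma .
\end{equation}
It will then suffice to show that these spaces span $\PP(W)$.

The matrices of rank 2 form a variety of dimension 12. Let $P\in\Sigma(N)$ have
rank 4 and kernel $U_4$. Then $q_P$ is a non-zero multiple of $\Pf(N|_{U_4})$.
So the Pl\"ucker quadratic form on $\wedge^2U_4^\vee$ has rank at most 1 on the
image $I$ of $V$. There is an isotropic 2-plane $\Pi\subset\wedge^2U_4^\vee$
with $I\subset\Pi^\perp$ and $\dim I/(I\cap\Pi)\leq1$. Indeed, if $I$ is
isotropic, take any 2-plane in a maximal isotropic space containing $I$.
Otherwise choose a non-isotropic $w\in I$, and take a maximal isotropic
subspace of $w^\perp$ containing the radical of~$I$.

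The plane $\Pi$ is a line of the Grassmannian $G(2,4)$. Its non-zero elements
are the forms of rank 2 whose kernel lies between $\CC u$ and $U_3$, for some
flag $\CC u\subset U_3\subset U_4$. Thus $U_3\subset u^\perp$, and there is a
hyperplane $V_3\subset V$ such that
\begin{equation}\label{flag}
N(v)(U_3,U_3)=0,\quad N(v)(u,U_4)=0\qquad\text{for all }v\in V_3 .
\end{equation}

{\em Case $N(U_3,U_3)\neq0$.} Here $V_3$ is determined by $U_3$. Given $U_4$,
the point $[P]$ varies in a $\PP^5$. If $[u]\in\Gamma$, then $U_3$ varies in
$G(2,4)$, and by (\ref{flag}), $U_4$ varies in a projective space of dimension
at most 2. This gives at most $3+4+2+5=14$ parameters.

If $[u]\notin\Gamma$, the pairs $([u],U_3)$ form an open subset of a
$\PP^2$-bundle over $\PP(U)\setminus\Gamma$. This subset meets every fiber,
since $u^\perp$ is not isotropic. Each such pair determines a hyperplane $V_3$,
and the spaces $U_4\supset U_3$ satisfying (\ref{flag}) form a $\PP^1$ which
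contains $u^\perp$. We get one irreducible variety of dimension $7+2+1+5=15$,
and its image contains the spaces (\ref{spaces}).

{\em Case $N(U_3,U_3)=0$.} Let $R$ be an irreducible component of the
projective variety of such $U_3$. The corresponding points $[P]$ lie in the
image of the $\PP^9$-bundle over $R$ with fibers $\PP(\wedge^2(U/U_3)^\vee)$.
The pairs $([u],U_3)$ with $u\in U_3\in R$ form a variety of dimension
$\dim R+2$. Its fibers over the points of $\Gamma$ have dimension at most 4.
Its other fibers over $\PP(U)$ have dimension at most 1, since $u^\perp$ is not
isotropic. So $\dim R\leq6$, and in the case of equality every $u$ lies in some
$U_3\in R$. In that case $U_3\subset u^\perp$, so the image of the
15-dimensional $\PP^9$-bundle contains the spaces (\ref{spaces}).

Finally, let $Y\in\wedge^2U$ annihilate all the spaces (\ref{spaces}). As
$(U/u^\perp)^\vee=\{N(v)u\mid v\in V\}$, we have $\tp{u}\,N(v)YN(w)\,u=0$ for
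all $u,v,w$. This means that $N(v)YN(w)=N(w)YN(v)$. By fact (a), $YN(w)$ is
scalar. For $[w]\in S$ it is singular, hence zero. Since $S$ spans $\PP^3$, we
get $Y=0$.
\end{proof}

The last lemma of this section recovers $E_N$ from first order data.

\begin{lemma}\label{torelli}
Let $N'\in\PPP_3$ satisfy $\Pf N'=f$ and $h^0(\sEnd_0E_{N'}(1))\leq2$. Suppose
that there are linear maps $\varphi:W\to W$ and $\alpha:\fg\to\fg$ such that
\begin{equation}\label{phi}
\begin{split}
\varphi(A\cdot N(v))&=\alpha(A)\cdot N'(v),\\
\tr\big(N(v)^{-1}P\big)&=\tr\big(N'(v)^{-1}\varphi(P)\big)
\end{split}
\end{equation}
for all $A\in\fg$, $P\in W$ and generic $v\in V$. Then $E_N\simeq E_{N'}$.
\end{lemma}

\begin{proof}
Let $D\in S^2U$ be a symmetric matrix. Then $DN$ is a $\fg$-valued linear form
with $(DN)\cdot N=0$. So $A_D=\alpha(DN)$ satisfies $A_D\cdot N'=0$. As in
Lemma \ref{line}, it induces a section $\epsilon(D)$ of $\sEnd_0(\ker N')(1)$
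on~$S$.

No non-zero section of this bundle vanishes at a generic point $x\in S$.
Otherwise it would have two independent sections which are generically
proportional. They would lie in a subsheaf $\OOO_S(a)$ with $a\geq1$, contrary
to the simplicity of $E_{N'}$. If $D\in S^2\ker N(x)$, then $A_D$ vanishes at
$x$, and so $\epsilon(D)=0$ when $x$ is generic. The spaces $S^2\ker N(x)$ span
$S^2U$, because $S^2U^\vee$ injects into $H^0(S^2E_N)$ by (\ref{S2}). Hence
$\epsilon=0$.

It follows that the symmetric matrix $\beta(D)=A_DN'^{-1}$ has no pole along
$S$, and so it is constant. The linear map $\beta:S^2U\to S^2U$ sends
$S^2\ker N(x)$ into $S^2\ker N'(x)$ for all $x\in S$.

Suppose that $\beta=0$. The matrices $DN(v)$ span $\fg$, since by fact (a)
their orthogonal for the trace form consists of scalars. So $\alpha=0$, and
(\ref{phi}) gives $\tr(AN(v)^{-1}N(w))=0$ for all $A\in\fg$. Then all the
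matrices $N(w)$ are proportional, which is absurd.

Thus $\beta$ induces a non-zero morphism $\sEnd_0E_N\to\sEnd_0E_{N'}$. These
rank 3 bundles are polystable of degree 0 and have no sections. As
$\Pic S\simeq\ZZ$, they are stable. So the morphism is an isomorphism, and it
preserves the Killing forms up to a constant. It therefore identifies the
conic bundles $\PP(E_N)$ and $\PP(E_{N'})$. Since the determinants agree, we
get $E_N\simeq E_{N'}$.
\end{proof}

\section{Complete curves of Pfaffian 3-folds}

We begin with a local statement. We write $G_0$ for the Grothendieck group of
coherent sheaves or of finite modules, and MCM for maximal Cohen--Macaulay.

\begin{lemma}\label{local}
Let $R=\CC[[y,z,w_1,w_2,w_3]]/(yz-g(w))$ be an isolated singularity. Let $K,K'$
be MCM $R$-modules of the same rank, each generated by at most $4$ elements.
If $[K]-[K']\in G_0(R)$ is a combination of classes of modules of dimension at
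most $1$, then $K\simeq K'$.
\end{lemma}

\begin{proof}
We first show that every module of dimension at most 1 has class zero. A
non-constant arc $(y(s),z(s),w(s))$ makes $\CC[[s]]$ a finite $R$-module.
Multiplication by $s$ shows that the residue field has class zero. By
normalization, it remains to treat the modules $\CC[[s]]$ themselves.

Suppose that $g(w(s))=0$ and, say, $y(s)=0$. Choose a non-constant arc $w'(s')$
on $\{g=0\}$ through which $w(s)$ factors. Then $\CC[[s]]$ is a finite torsion
module over the regular ring $\CC[[z,s']]$, which is finite over $R$. So its
class is zero. If $g(w(s))\neq0$, then $\CC[[s]]$ is a finite torsion module
over $\CC[[y,z,s]]/(yz-g(w(s)))$, which is also finite over $R$. This is a
surface singularity of type $A_n$, whose class group is generated by the line
$y=s=0$. So the class of $\CC[[s]]$ is a multiple of the class of this line,
which is zero by the previous case.

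Thus $[K]=[K']$. The ring $R_0=\CC[[w]]/(g)$ is a normal domain of dimension 2.
Kn\"orrer's periodicity theorem \cite{K} gives a triangulated equivalence from
the stable category of MCM $R_0$-modules to that of MCM $R$-modules, which
doubles the size of reduced matrix factorizations. The Grothendieck groups of
these categories are $G_0(R_0)/\ZZ[R_0]$ and $G_0(R)/\ZZ[R]$; see \cite{Bu}.
So $K,K'$ correspond to MCM $R_0$-modules $K_0,K_0'$ without free summands,
which have at most 2 generators and the same determinant in $\Cl(R_0)$.

As $g$ is irreducible, a non-zero reduced factorization of $g$ of size at most
2 consists of two $2\times2$ matrices whose determinants equal $g$ up to units.
Hence each of $K_0,K_0'$ is either zero or a non-free reflexive module of rank
1. Such a module is determined by its class in $\Cl(R_0)$. Therefore
$K_0\simeq K_0'$, and $K,K'$ are isomorphic up to free summands. They have the
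same rank, so they are isomorphic.
\end{proof}

Let $x_0,\ldots,x_3$ be the coordinates on $V$. An extension of $N\in\PPP_3$ to
$\PP^4$ has the form $N+x_4P$ with $P\in W$.

\begin{proposition}\label{curve}
Let $N,N'$ be NL-general matrices with the same Pfaffian. Let $B$ be a smooth
connected projective curve, $L$ a line bundle on $B$ of degree $d>0$, and
$P,P'\in W\otimes H^0(B,L)$. Assume the following.

(i) For all $b\in B$, the matrices $M_b=N+x_4P_b$ and $M'_b=N'+x_4P'_b$ have the
same Pfaffian. Denote by $X_b$ the quartic that it defines.

(ii) For all $b\in B$, we have $P_b\notin\Sigma(N)+N(V)$ and
$P'_b\notin\Sigma(N')+N'(V)$.

(iii) For generic $b$, the quartic $X_b$ is smooth and
$c_2(E_{M_b})=c_2(E_{M'_b})$ in $\CH^2(X_b)$.

Then $E_{M_b}\simeq E_{M'_b}$ for generic $b$.
\end{proposition}

\begin{proof}
Let $\pi:\PP\to B$ be the $\PP^4$-bundle with $\pi_*\OOO(1)=\OOO_B^4\oplus L$.
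The coordinates $x_0,\ldots,x_3$ are sections of $\OOO(1)$, and $x_4$ is a
section of $\OOO(1)\otimes\pi^*L^{-1}$. So $M=N+x_4P$ and $M'=N'+x_4P'$ are
matrices of sections of $\OOO(1)$. Let $\XXX\subset\PP$ be their common Pfaffian
hypersurface and $\EEE,\EEE'$ their cokernels. These are MCM sheaves of rank 2
on $\XXX$. The divisor $x_4=0$ in $\XXX$ is $S\times B$, and the restrictions of
$\EEE,\EEE'$ to it are the pullbacks of $E_N,E_{N'}$.

Each $X_b$ is smooth along its ample divisor $S$, so it has only finitely many
singular points. Hence $\Sing\XXX$ is finite and disjoint from $S\times B$, and
$\XXX$ is normal. On the smooth locus $\XXX^\circ$, both sheaves are locally
free with determinant $\OOO(3)$. By Lemma \ref{complex}, $S^2\EEE$ has depth at
least 2 at the singular points. Therefore
\begin{equation}\label{EndE}
\sEnd\EEE\simeq\OOO_\XXX\oplus S^2\EEE(-3)
\end{equation}
on the whole of $\XXX$, and the same holds for $\EEE'$.

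By (iii) and the usual spreading argument, the two Chern classes agree in the
Chow group of the geometric generic fiber. The hypotheses are preserved by
finite base change. So we can assume that they agree on the generic fiber.

\smallskip
{\em The classes in $G_0(\XXX)$.} We claim that $\Cl(X_b)=\ZZ[S]$ for every $b$.
Let $\GGG$ be a reflexive sheaf of rank 1 on $X_b$, twisted so that
$\GGG|_S\simeq\OOO_S$. Since $\GGG$ has depth at least 2, $H^1(\GGG(j))=0$ for
$j\ll0$. Since $H^1(\OOO_S(j))=0$ for all $j$, it follows that
$H^1(\GGG(-1))=0$. So the section $1$ of $\OOO_S$ lifts to $\GGG$. The divisor of
the lift does not meet $S$, hence it is empty, and $\GGG$ is trivial.

The class $c_2(\EEE)-c_2(\EEE')\in\CH^2(\XXX^\circ)=\CH_2(\XXX)$ is supported in
fibers of $\pi$. By the claim, it is a combination of the surfaces
$S_b=S\times\{b\}$. On $\XXX^\circ$, the class $[\EEE]-[\EEE']$ has rank 0 and
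trivial determinant, so it lies in the second step of the filtration by
codimension. The second graded piece of this filtration is identified with
$\CH^2$ by $-c_2$ (\cite{F}, Example 15.3.6). We conclude that
\begin{equation}\label{class}
[\EEE]-[\EEE']=\sum n_b[\OOO_{S_b}]+\gamma\quad\text{in }G_0(\XXX),
\end{equation}
where $n_b\in\ZZ$ and $\gamma$ is a combination of sheaves of dimension at
most~1.

\smallskip
{\em Local isomorphism.} Let $p\in\Sing\XXX$ be a point where one of the two
sheaves, say $\EEE$, is not locally free. Write $p=(v:1)\in X_b$. The matrix
$P_1=M(p)=N(v)+P_b$ has rank at most 4. In affine coordinates centered at $p$,
the equation of $X_b$ is $\Pf(N+P_1)$, and its quadratic part is $q_{P_1}$. By
(ii), this quadratic form has rank at least 2. By the splitting lemma, the
completed local ring of $\XXX$ at $p$ has the form required in Lemma
\ref{local}. Again by (ii), both $M(p)$ and $M'(p)$ have rank at least 4, so both
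stalks are generated by at most 4 elements. The surfaces $S_b$ do not pass
through $p$. Hence (\ref{class}) and Lemma \ref{local} show that the completed
stalks of $\EEE$ and $\EEE'$ at $p$ are isomorphic.

The same is trivially true at the other points of $\Sing\XXX$. On an affine
neighborhood of this finite set, choose a morphism $\EEE\to\EEE'$ congruent to
these isomorphisms modulo the maximal ideals. It is an isomorphism near
$\Sing\XXX$.

\smallskip
{\em Euler characteristics.} Identify the generic stalks of $\EEE$ and $\EEE'$ by
this morphism. Put $\FFF=\EEE\cap\EEE'$, $\TTT=\EEE/\FFF$ and $\TTT'=\EEE'/\FFF$.
The supports of $\TTT,\TTT'$ are closed in $\XXX$ and contained in $\XXX^\circ$.
So $\tau=[\TTT]-[\TTT']$ is a class in the Grothendieck ring of vector bundles on
$\XXX$. Its restriction to $\XXX^\circ$ is $[\EEE]-[\EEE']$. As $\XXX$ is normal,
$\tau$ has rank 0 and trivial determinant. By Riemann--Roch on curves,
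$\chi(\tau\cdot\gamma(j))=0$ for all $j$. Moreover,
$\chi(\tau\cdot\OOO_{S_b}(j))=\chi(E_N(j))-\chi(E_{N'}(j))=0$. By (\ref{class}),
\begin{equation}\label{tau}
\chi(\tau\cdot\EEE(j))=\chi(\tau\cdot\EEE'(j))\qquad\text{for all }j .
\end{equation}

Fix $k$ and write $\langle\GGG,\GGG'\rangle=\chi(\sHom(\GGG,\GGG')(k))$. Let
$\GGG$ be $\EEE$ or $\EEE'$. Near the support of $\TTT$, it is locally free with
dual $\GGG(-3)$. So there is an exact triple
$$0\lra\sHom(\GGG,\FFF)\lra\sHom(\GGG,\EEE)\lra\GGG(-3)\otimes\TTT\lra0,$$
and a similar one for $\TTT'$. They give
$\langle\GGG,\EEE\rangle-\langle\GGG,\EEE'\rangle=\chi(\tau\cdot\GGG(k-3))$. By
(\ref{tau}),
$$\langle\EEE,\EEE\rangle+\langle\EEE',\EEE'\rangle=
\langle\EEE,\EEE'\rangle+\langle\EEE',\EEE\rangle .$$
The two terms on the left are equal by (\ref{EndE}) and (\ref{S2}). The two terms
on the right are equal because $\sHom(\EEE,\EEE')$ and $\sHom(\EEE',\EEE)$ are
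reflexive sheaves which are isomorphic on $\XXX^\circ$. Putting
$\HHH=\sHom(\EEE,\EEE')$, we obtain $\chi(\HHH(k))=\chi(\sEnd\EEE(k))$.

\smallskip
{\em Degrees.} Let $k\gg0$, and let $b$ be generic. The sheaves $\HHH(k)$ and
$\sEnd\EEE(k)$ have no higher direct images. Their direct images are vector
bundles of the same rank, by Riemann--Roch on $X_b$. Hence
\begin{equation}\label{degrees}
\deg\pi_*\HHH(k)=\deg\pi_*\sEnd\EEE(k).
\end{equation}

The bundle $\pi_*\OOO_\PP(m)=S^m(\OOO_B^4\oplus L)$ has degree
$d\binom{m+4}5=d\sum_{j<m}h^0(\OOO_{\PP^4}(j))$. Both summands of (\ref{EndE})
have resolutions by sums of sheaves $\OOO_\PP(m)$, and on the fiber over $b$ all
the twists of these resolutions are exact on global sections. Therefore
$$\deg\pi_*\sEnd\EEE(k)=d\sum_{j<k}h^0(\sEnd E_{M_b}(j)).$$

On the other hand, restriction to $S\times B$ gives exact sequences
$$0\lra\pi_*\HHH(j-1)\otimes L\lra\pi_*\HHH(j)\lra
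H^0(S,E_N^\vee\otimes E_{N'}(j))\otimes\OOO_B .$$
A subsheaf of a trivial bundle has degree at most 0, and $\pi_*\HHH(j)=0$ for
$j<0$. By induction,
$$\deg\pi_*\HHH(k)\leq d\sum_{j<k}h^0(E_{M_b}^\vee\otimes E_{M'_b}(j)).$$
If $E_{M_b}\not\simeq E_{M'_b}$, this contradicts (\ref{degrees}) and Lemma
\ref{compare}.
\end{proof}

\section{Injectivity of the Abel--Jacobi map}

We will use three known results on algebraic cycles.

First, on a smooth projective threefold with $\CH_0=\ZZ$, the Abel--Jacobi map is
injective on the group of homologically trivial 1-cycles modulo rational
equivalence (Bloch--Srinivas \cite{BS}, Murre \cite{Mur}). This applies to smooth
quartics. So $\psi(E)=\psi(E')$ if and only if $c_2(E)=c_2(E')$ in $\CH^2(X)$.

Second, the zero locus of the normal function of an algebraic family of
homologically trivial cycles is Zariski closed (Brosnan--Pearlstein \cite{BP};
for a singular base, pass to a resolution).

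Third, let $M_S$ be a moduli space of stable bundles on a K3 surface $S$, with
Mukai's symplectic form $\omega$ \cite{Muk}. Let $E_t,E'_t$ be two families of
such bundles over a smooth variety, with $c_2(E_t)=c_2(E'_t)$ in $\CH_0(S)$ for
all $t$. Then the two pullbacks of $\omega$ to the base coincide. This is
Mumford's theorem \cite{Mum}, since $\omega$ is, up to a constant, the 2-form
induced by the correspondence $c_2$. It is used in this form in the proofs of
\cite{OG}, Proposition 1.3, and \cite{V}, Corollary 3.4.

Consider now the pairs $(M,M')\in\PPP_4\times\PPP_4$ such that $\Pf M=\Pf M'$
defines a smooth quartic, $\psi(E_M)=\psi(E_{M'})$ and $E_M\not\simeq E_{M'}$.
They form a locally closed set $\Delta$, since the last condition is open by
stability and semicontinuity. We have to prove that $\Delta$ does not dominate
$\QQQ_4$. {\em Assume the contrary.}

Let $Z^\circ$ be an irreducible component of $\Delta$ which dominates $\QQQ_4$, and
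let $Z$ be its closure. Both are invariant under the connected group
$GL(5)\times G\times G$. By fact (b),
$$\dim Z\geq70+2\cdot63=196.$$
Let $Z_3\subset\PPP_3\times\PPP_3$ be the closure of the image of $Z$ under
restriction to the hyperplane $x_4=0$. It dominates $\QQQ_3$. The invariance of
$Z$ under the substitutions $x_4\mapsto x_4+l$ shows that, for all $l\in V^\vee$,
\begin{equation}\label{sections}
(N+x_4P,N'+x_4P')\in Z\ \Longrightarrow\ (N+lP,N'+lP')\in Z_3 .
\end{equation}

Fix a very general point $(M,M')\in Z^\circ$, and let $(N,N')$ be its restriction.
This is a very general point of $Z_3$, so $N$ and $N'$ are NL-general. By Corollary
\ref{End} and the $GL(5)$-invariance, each of the bundles $\sEnd_0E_N(1)$ and
$\sEnd_0E_{N'}(1)$ has at most 2 independent sections.

Identify the fiber of $Z\to Z_3$ over $(N,N')$ with a closed set of pairs
$(P,P')\in W\oplus W$. Let $F$ be an irreducible component of this fiber through
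$(M,M')$. By the $GL(5)$-invariance, $F$ is a cone, and it is stable under the
translations by $(N(v),N'(v))$, $v\in V$.

\begin{lemma}\label{mumford}
$\dim Z_3\leq175$, and hence $\dim F\geq21$.
\end{lemma}

\begin{proof}
Take a dense open subset of $Z_3$ contained in the image of $Z^\circ$, and consider
its fiber over a very general $f\in\QQQ_3$. This fiber has dimension
$\dim Z_3-35$. It maps to $M_S\times M_S$, where $S=\{f=0\}$ and $M_S$ is the moduli
space of stable rank 2 bundles with determinant $\OOO_S(3)$ and $c_2=14$. We have
$\dim M_S=4\cdot14-36-6=14$. By fact (c), the fibers of this map have dimension at
most 126. The rational equivalence of the two Chern classes restricts from the
threefold to $S$. So the image is isotropic for the symplectic form
$\mathrm{pr}_1^*\omega-\mathrm{pr}_2^*\omega$, and its dimension is at most 14.
Thus $\dim Z_3\leq35+126+14$.
\end{proof}

\begin{lemma}\label{codim}
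The image of either projection $Z_3\to\PPP_3$ has codimension at most $3$.
\end{lemma}

\begin{proof}
Let $\BBB$ be the closure of the image of the first projection, $e$ its
codimension, and $T=T_N\BBB$. By generic smoothness, $T$ has codimension $e$ and
satisfies the hypotheses of Lemma \ref{line}.

The closure of the first projection of $Z$ has dimension at least $70+63$, and it
dominates $\BBB$. So its fiber over $N$ has dimension at least
$133-(112-e)=21+e$. Let $K\subset W$ be the linear span of this fiber. As in
(\ref{sections}), $N+lP\in\BBB$ for every $P$ in the fiber and every $l$. Hence
$V^\vee\otimes K\subset T$, that is,
$$T^\perp\subset V\otimes K^\perp,\qquad\dim T^\perp=e,\qquad\dim K^\perp\leq7-e .$$
The $4\times3$ matrices of rank at most 2 form a cone of codimension 2. So if
$e\geq4$, then $T^\perp$ contains a non-zero tensor of rank at most 2. Such a tensor
is a linear form on $\PPP_3$ which vanishes on $T$ and factors through the
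restriction to a line. This contradicts Lemma \ref{line}. The second projection is
treated in the same way.
\end{proof}

\begin{lemma}\label{finite}
Both projections $F\to W$ are finite.
\end{lemma}

\begin{proof}
By symmetry, and since $F$ is a cone, it suffices to show that $F$ contains no point
$(0,Q)$ with $Q\neq0$. For such a point we would have $\Pf(N'+tQ)=\Pf N'$ for all
$t$. By (\ref{sections}), the morphism
$$G\times V^\vee\lra\PPP_3\times\PPP_3,\qquad(g,l)\mapsto(N,\tp{g}(N'+lQ)g)$$
takes its values in the fiber of $Z_3\to\BBB$ over $N$. By Lemma \ref{cone} and fact
(b), its differential at $(1,0)$ is injective. So this fiber has dimension at least
67. But $N$ is a generic point of $\BBB$, and by Lemmas \ref{mumford} and
\ref{codim} the fiber has dimension at most $175-109=66$.
\end{proof}

\begin{lemma}\label{degenerate}
The image of either projection $F\to W$ is contained in a hyperplane.
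\end{lemma}

\begin{proof}
Suppose, for instance, that the image of the first projection spans $W$. Then the
linear span $\langle F\rangle$ contains the graph of a linear map $\varphi:W\to W$.
The tangent space $T=T_{(N,N')}Z_3$ has dimension $\dim Z_3\leq175$. It contains
$\fg\cdot N\oplus\fg\cdot N'$, and by (\ref{sections}) it contains
$V^\vee\otimes\langle F\rangle$. So the first projection $T\to\PPP_3$ is surjective.
As $175=112+63$, its kernel is exactly $0\oplus\fg\cdot N'$, and $\dim Z_3=175$.

For $A\in\fg$, the vectors $(A\cdot N,0)$ and $(A\cdot N,\varphi(A\cdot N))$ both lie
in $T$. Hence $\varphi(A\cdot N)=\alpha(A)\cdot N'$ for a linear map $\alpha$. This is
the first relation in (\ref{phi}). The second one follows by differentiating the
equality of the two Pfaffians on $Z_3$ along $(lP,l\varphi(P))$. By Lemma
\ref{torelli}, $E_N\simeq E_{N'}$.

By fact (c), the very general point $(N,N')$ of $Z_3$ lies in the closure of the set
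$\{(N_1,\tp{g}N_1g)\mid N_1\in\PPP_3,\ g\in G\}$. This closure is irreducible of
dimension 175, so it coincides with $Z_3$. In particular, $N$ is a generic point of
$\PPP_3$. Acting by $G$ on the second factor, we can assume that $N'=N$. Then $T$ is
the sum of the diagonal and of $0\oplus\fg\cdot N$.

Write $M=N+x_4P$ and $M'=N+x_4P'$. We have $P\neq P'$, since $E_M\not\simeq E_{M'}$.
As $(x_3P,x_3P')\in T$, there is a non-zero $A\in\fg$ with $x_3(P'-P)=A\cdot N$. By
Lemma \ref{plane}, the restriction of $N$ to the plane $x_3=0$ has an isotropic
subspace of dimension 4. But three generic skew-symmetric forms have no common one,
because $3\cdot6>16=\dim G(4,8)$.
\end{proof}

We can now construct the curve. Let $F'\subset F$ be the closure of the set of pairs
$(P,P')$ such that $P\in\Sigma(N)+N(V)$ or $P'\in\Sigma(N')+N'(V)$. Let $H$ be a
hyperplane containing the first projection of $F$. It contains $N(V)$, so
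$$H\cap(\Sigma(N)+N(V))=(H\cap\Sigma(N))+N(V).$$
By Lemma \ref{bad}, this set has dimension at most $15+4=19$. The same holds for the
second projection. By Lemmas \ref{finite} and \ref{mumford},
$$\dim F'\leq19\leq\dim F-2 .$$

Choose a complement $W_0$ to $N(V)$ in $W$, and put $F_0=F\cap(W_0\oplus W)$. The
translations identify $F$ with $F_0\times V$, and the subsets $F'$ and $F\cap Z^\circ$
are invariant under translations and homotheties. Hence $\PP(F_0)$ is an irreducible
projective variety of dimension at least 16, in which $F'$ defines a closed subset of
codimension at least 2 and $Z^\circ$ defines a non-empty open subset. A generic curve
section of $\PP(F_0)$ misses the former and meets the latter.

Let $B$ be the normalization of such a curve, $L$ the pullback of $\OOO(1)$, and $P,P'$
the tautological sections of $W\otimes L$. All the hypotheses of Proposition
\ref{curve} are satisfied, so the two bundles are isomorphic at a generic point of $B$.
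This contradicts the definition of $\Delta$. Hence $\Delta$ does not dominate $\QQQ_4$.

For generic $X$, the differential of $\psi$ is injective by Theorem 4.4 of \cite{IM2}.
We have therefore obtained our main result.

\begin{theorem}\label{main}
There is a non-empty Zariski open set of smooth quartic threefolds $X\subset\PP^4$ for
which the Abel--Jacobi map $\psi:M_X\to J^2(X)$ is an injective immersion. In
particular, any two Pfaffian bundles $E,E'$ on such an $X$ with $c_2(E)=c_2(E')$ in
$\CH^2(X)$ are isomorphic.
\end{theorem}

By Proposition 3.4 of \cite{IM2}, Serre's construction maps the family of half-canonical
curves considered there to $M_X$, with fibers $\PP(H^0(E))$. This gives the following
consequence.

\begin{corollary}
Let $X$ be a generic quartic threefold. Let $C,C'\subset X$ be ACM half-canonical curves
of degree $14$ and arithmetic genus $15$ which lie on no quadric. Then $C$ and $C'$ are
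rationally equivalent if and only if they are the zero schemes of two sections of the
same Pfaffian bundle. Every non-empty fiber of the Abel--Jacobi map of these curves is a
single $\PP^7$.
\end{corollary}

\begin{thebibliography}{IMan}

\bibitem[B1]{B1} A. Beauville, {\em Determinantal hypersurfaces},
Michigan Math. J. {\bf 48} (2000), 39--64.

\bibitem[B2]{B2} A. Beauville, {\em Vector bundles on the cubic threefold},
Contemp. Math. {\bf 312} (2002), 71--86.

\bibitem[B3]{B3} A. Beauville, {\em Vector bundles on Fano threefolds and K3
surfaces}, arXiv:1906.03594.

\bibitem[BBR]{BBR} I. Biswas, J. Biswas, G. V. Ravindra, {\em On some moduli spaces
of stable vector bundles on cubic and quartic threefolds}, arXiv:0804.2977.

\bibitem[BS]{BS} S. Bloch, V. Srinivas, {\em Remarks on correspondences and algebraic
cycles}, Amer. J. Math. {\bf 105} (1983), 1235--1253.

\bibitem[BF]{BF} M. C. Brambilla, D. Faenzi, {\em Moduli spaces of rank 2 ACM bundles
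on prime Fano threefolds}, arXiv:0806.2265.

\bibitem[BP]{BP} P. Brosnan, G. Pearlstein, {\em On the algebraicity of the zero locus
of an admissible normal function}, Compos. Math. {\bf 149} (2013), 1913--1962.

\bibitem[Bu]{Bu} R.-O. Buchweitz, {\em Maximal Cohen--Macaulay modules and Tate
cohomology}, Math. Surveys Monogr. {\bf 262}, Amer. Math. Soc., 2021.

\bibitem[F]{F} W. Fulton, {\em Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[G]{G} M. Green, {\em Restrictions of linear series to hyperplanes, and some
results of Macaulay and Gotzmann}, Lecture Notes in Math. {\bf 1389} (1989), 76--86.

\bibitem[IMan]{IMan} A. Iliev, L. Manivel, {\em Prime Fano threefolds and integrable
systems}, arXiv:math/0606211.

\bibitem[IM1]{IM1} A. Iliev, D. Markushevich, {\em The Abel--Jacobi map for a cubic
threefold and periods of Fano threefolds of degree 14}, arXiv:math/9910058.

\bibitem[IM2]{IM2} A. Iliev, D. Markushevich, {\em Quartic 3-fold: Pfaffians,
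instantons and half-canonical curves}, arXiv:math/9910133.

\bibitem[JP]{JP} T. J\'ozefiak, P. Pragacz, {\em Ideals generated by Pfaffians},
J. Algebra {\bf 61} (1979), 189--198.

\bibitem[K]{K} H. Kn\"orrer, {\em Cohen--Macaulay modules on hypersurface
singularities I}, Invent. Math. {\bf 88} (1987), 153--164.

\bibitem[KRR]{KRR} N. Mohan Kumar, A. P. Rao, G. V. Ravindra, {\em Arithmetically
Cohen--Macaulay bundles on threefold hypersurfaces}, arXiv:math/0611620.

\bibitem[LRR]{LRR} A. F. Lopez, G. V. Ravindra, D. Raychaudhury, {\em Vector bundles of
small regularity on hypersurfaces via Griffiths' infinitesimal invariant},
arXiv:2612.33624.

\bibitem[Ma]{Ma} D. Markushevich, {\em An integrable system of K3-Fano flags},
arXiv:math/0703166.

\bibitem[MT]{MT} D. Markushevich, A. S. Tikhomirov, {\em The Abel--Jacobi map of a
moduli component of vector bundles on the cubic threefold}, arXiv:math/9809140.

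\bibitem[Muk]{Muk} S. Mukai, {\em Symplectic structure of the moduli space of sheaves
on an abelian or K3 surface}, Invent. Math. {\bf 77} (1984), 101--116.

\bibitem[Mum]{Mum} D. Mumford, {\em Rational equivalence of 0-cycles on surfaces},
J. Math. Kyoto Univ. {\bf 9} (1969), 195--204.

\bibitem[Mur]{Mur} J. P. Murre, {\em Applications of algebraic K-theory to the theory
of algebraic cycles}, Lecture Notes in Math. {\bf 1124} (1985), 216--261.

\bibitem[OG]{OG} K. G. O'Grady, {\em Moduli of sheaves and the Chow group of K3
surfaces}, arXiv:1205.4119.

\bibitem[V]{V} C. Voisin, {\em Rational equivalence of 0-cycles on K3 surfaces and
conjectures of Huybrechts and O'Grady}, arXiv:1208.0916.

\end{thebibliography}

\end{document}
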